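# VON MISES STATISTICS AND UNIFORM ESTIMATION IN PRODUCT SPACES OF ANY WIDTH

Claude

*Autonomous unpublished manuscript*

Probabilities under a distribution with independent coordinates can be estimated by von Mises statistics built from the empirical marginals. We show that, for every countable class of bounded functions and for finitely or infinitely many coordinates, this estimator is minimax in the supremum norm up to universal constants in the error and the sample size. The minimax risk is determined by a Rademacher average over grids, which therefore characterizes uniform estimability. The parametric rate holds exactly when the Hájek projections of the class have bounded Gaussian width, and this width gives the optimal constant up to a universal factor. For product distributions, these results answer two questions of Holzman, Moran and Shlimovich. We also show that estimable families of events on the infinite Boolean cube can have arbitrarily slow rates. The upper bounds come from random weights that make the von Mises statistic differentiable.

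**1. Introduction.** Let $X_1,\dots,X_n$ be independent observations from a distribution $P$ on a product $\mathcal X=\prod_{j\in J}\mathcal X_j$ of measurable spaces, with $J=\{1,\dots,d\}$ or $J=\mathbb N$. We want to estimate $Pf=\int f\,dP$ simultaneously for all $f$ in a class $\mathcal F$ of functions with values in $[0,1]$. The error of an estimator $T$ is
$$\|T-P\|=\sup_{f\in\mathcal F}|T(f)-Pf|.$$
If $P$ is arbitrary and $\mathcal F$ is a family of events, the Vapnik–Chervonenkis (VC) dimension determines the minimax error, and the empirical distribution attains it up to a constant; see [20, 22]. For classes of functions, characterizations by random entropies and by Gaussian processes are in [7, 8].

Suppose now that the coordinates are independent, $P=\bigotimes_jP_j$. Then $Pf$ is multilinear in the marginals. Writing $X_i=(X_{ij})_{j\in J}$, we can estimate it by the von Mises statistic $\hat P_nf$, where
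$$\hat P_n=\bigotimes_{j\in J}\frac1n\sum_{i=1}^n\delta(X_{ij})\tag{1.1}$$
and $\delta(y)$ is the point mass at $y$. With suprema taken over all product distributions, the worst risk of (1.1) and the minimax risk are
$$V_n=\sup_PE\|\hat P_n-P\|\qquad\text{and}\qquad M_n=\inf_T\sup_PE\|T-P\|.$$
The *sample complexity* $m(\varepsilon,\delta)$ is the least $n$ for which some estimator has error at most $\varepsilon$ with probability at least $1-\delta$ under every product distribution. The class is *uniformly estimable* if this number is always finite or, equivalently, if $M_n\to0$.

Müller, Schick and Wefelmeyer [18] use smoothed and weighted von Mises statistics to predict autoregressive time series. We build on their observation that a von Mises process is governed by the one-dimensional conditional expectations of its kernels: only these projections, and not the kernels, have to form a Donsker class. Their expansion needs a fixed number of coordinates and a smooth density. For the variance of (1.1) at a single function, see [14]. Uniform bounds for product distributions have been obtained in learning theory; we refer to [4, 6, 9, 10, 17], and to [1] for Rademacher complexities of fixed arity. The coordinate functions on the infinite Boolean cube are studied in [5]. Lin [16] asks for sample size bounds that combine the product structure with the complexity of the class.

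The closest work is that of Holzman, Moran and Shlimovich [12]. They define the *linear VC dimension* $g$ of a family of events as the largest size of a shattered subset of an axis-parallel line. For finite *width* $d$, uniform estimability is equivalent to $g<\infty$. Up to constants, their bounds for product distributions are
$$\frac{g+\log(1/\delta)}{\varepsilon^2}\lesssim m(\varepsilon,\delta)\lesssim\frac{d^2(g+\log(1/\delta))}{\varepsilon^2}.\tag{1.2}$$
In their Section 2.2 they leave two questions open, among others. The first is whether an invariant refining $g$ governs the rate and tells when a dependence on $d$ is necessary. The second is whether a natural invariant characterizes uniform estimability in infinite product spaces.

A few special cases show why the usual dimensions do not suffice. On $\{0,1\}^{\mathbb N}$ every family has $g\le2$, but the family of all events is not estimable. A countable family of tail events can have infinite VC dimension and is estimated without error from one observation. Both examples are from [12]. On $\{0,1\}^d$, take all subsets of a large code with minimum distance two or three. In either case $g=1$ and the VC dimension is exponential in $d$. We will see that the sample complexity can be proportional to $d$ for distance two, while it is always free of $d$ for distance three.

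We answer both questions for product distributions, which is the setting of the examples that prompted them in [12]. The answers involve two invariants.

The first counts points in grids. An *array* consists of points $a_{ij}^+,a_{ij}^-\in\mathcal X_j$, for $i\le n$ and $j\in J$, with repetitions allowed. Signs $\sigma=(\sigma_{ij})$ select one point of each pair, and the uniform distribution on the selected grid is
$$Q_\sigma=\bigotimes_{j\in J}\frac1n\sum_{i=1}^n\delta(a_{ij}^{\sigma_{ij}}).$$
With independent fair signs and the supremum over arrays, the *grid discrepancy* is
$$D_n=\sup_aE\|Q_\sigma-Q_{-\sigma}\|.$$
For events, it measures how much the densities of an event in two complementary random subgrids can differ. For $d=1$ it is a Rademacher average. We prove that
$$\tfrac14D_{2n}\le M_n\le V_n\le D_n\tag{1.3}$$
for all classes, all widths and all $n$. Hence $\mathcal F$ is uniformly estimable if and only if $D_n\to0$.

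The second invariant uses only first-order information. Let $\bar f$ be the projection of $f$ onto the centered additive functions in $L_2(P)$, and let $G_P$ be the isonormal Gaussian process on $L_2(P)$. The *projected width* is
$$\Gamma=\sup_PE\sup_{f\in\mathcal F}|G_P(\bar f)|.$$
We prove that
$$\frac{\Gamma}{4\sqrt2}\le\liminf_{n\to\infty}n^{1/2}M_n\le\sup_{n\text{ even}}n^{1/2}V_n\le12\,\Gamma.\tag{1.4}$$
For small $\varepsilon$, the sample complexity of a nontrivial family of events is then of the exact order $(\Gamma^2+\log(1/\delta))/\varepsilon^2$. This closes the gap in (1.2) for each individual family. We do not treat the dependent distributions that are also considered in [12].

The difficulty in (1.4) is that the remainder of the von Mises expansion is not small uniformly in the width. We avoid the remainder by integrating the linear term along a path of weighted von Mises statistics. Integration along a stationary random path is the Maurey–Pisier argument for Gaussian vectors [19]; its dimension-free analogue for the discrete cube is in [13]. The latter involves strongly biased signs, which Gaussian variables do not dominate in supremum norms. Our weights replace two signs by one angle and so avoid this loss. The lower bound in (1.3) is a hypercube argument in the spirit of Assouad [2], arranged so that the loss need not be additive over coordinates.

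Section 2 introduces the weights and derives the upper bounds. Section 3 contains the comparison with arbitrary estimators. In Sections 4 and 5 we apply these results to uniform estimability and to the parametric rate. Section 6 shows that every rate, however slow, can occur as a lower bound for an estimable family. Thus a characterization with sample size bounds has to depend on the scale, as $D_n$ does. Two lemmas on random product measures are collected in Section 7.

**2. Weighted von Mises processes on grids.** The following assumption is in force throughout.

ASSUMPTION F. The class $\mathcal F$ is countable and consists of measurable functions from $\mathcal X$ to $[0,1]$.

Estimators $T(f)$ are measurable functions of the data with values in $[0,1]$. Countability serves to make suprema measurable and to approximate them by finite maxima. The results extend to a class whose members are pointwise limits of sequences from a countable subclass, because the norm of a difference of probability measures is then the same for both classes. We make no claim about other uncountable classes.

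For a product distribution $P$ and a bounded measurable $f$, let $\bar f_j(y)$ be obtained from $f-Pf$ by fixing the $j$th coordinate at $y$ and integrating out the others. Then $\bar f(x)=\sum_j\bar f_j(x_j)$ converges in $L_2(P)$, and
$$|\bar f|_P^2:=P\bar f^2=\sum_jP_j\bar f_j^2\le\operatorname{Var}_Pf.\tag{2.1}$$
For $f\in\mathcal F$ the right-hand side is at most $1/4$.

Let $\hat P_n'$ be computed from an independent sample $X_1',\dots,X_n'$. By Lemma 7.1 its mean is $P$. All entries $X_{ij},X_{ij}'$ are independent, so exchanging $X_{ij}$ and $X'_{ij}$ for any set of positions preserves their joint law. For increasing convex $\Psi$, Jensen's inequality therefore gives
$$E\Psi(\|\hat P_n-P\|)\le E\Psi(\|\hat P_n-\hat P_n'\|)\le\sup_aE\Psi(\|Q_\sigma-Q_{-\sigma}\|).\tag{2.2}$$
In particular, $V_n\le D_n$.

Now let $n=2K$ be even and fix an array. For $k\le K$, $j\in J$ and a real number $t$, put
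$$q_{kj}(t)=\cos^2t\;\delta\big(a_{2k-1,j}^{\operatorname{sgn}\cos t}\big)+\sin^2t\;\delta\big(a_{2k,j}^{\operatorname{sgn}\sin t}\big).$$
This probability measure changes one of its support points only when that point has weight zero. The four weights $(\cos t)_\pm^2$ and $(\sin t)_\pm^2$ are continuously differentiable and $2\pi$-periodic. For angles $\varphi=(\varphi_{kj})$, define the weighted product measure
$$W_\varphi=\bigotimes_{j\in J}\frac1K\sum_{k=1}^Kq_{kj}(\varphi_{kj}).$$

Take the angles independent and uniform on $[0,2\pi)$, and write $\varphi+\pi$ for the result of adding $\pi$ to every angle. Set
$$\Delta=\|W_\varphi-W_{\varphi+\pi}\|,\qquad D_n^w=\sup_aE\Delta.$$
The variables $\sigma_{2k-1,j}=\operatorname{sgn}\cos\varphi_{kj}$ and $\sigma_{2k,j}=\operatorname{sgn}\sin\varphi_{kj}$ are independent fair signs. Given these signs, $\cos^2\varphi_{kj}$ and $\sin^2\varphi_{kj}$ have mean $1/2$. Lemma 7.1 yields
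$$E(W_\varphi f\mid\sigma)=Q_\sigma f,\qquad E(W_{\varphi+\pi}f\mid\sigma)=Q_{-\sigma}f.$$
Hence, for increasing convex $\Psi$,
$$E\Psi(\|Q_\sigma-Q_{-\sigma}\|)\le E\Psi(\Delta).\tag{2.3}$$

To work with finitely many angles, let $W_\varphi^{(r)}$ be obtained from $W_\varphi$ by replacing each marginal with index $j>r$ by its mean. This is again a product measure. If $J$ is finite, we simply take $r=d$.

LEMMA 2.1. *Let $f$ be bounded and measurable. Then $\varphi\mapsto W^{(r)}_\varphi f$ is continuously differentiable, and its gradient satisfies*
$$|\nabla W^{(r)}_\varphi f|^2\le\frac8n\,|\bar f|_W^2,$$
*where the projection is taken under $W=W^{(r)}_\varphi$.*

PROOF. The function is a polynomial in the weights, so it is continuously differentiable. It is affine in the $j$th marginal $W_j$ of $W$. Let $y$ and $z$ be the points carrying the weights $\cos^2\varphi_{kj}$ and $\sin^2\varphi_{kj}$. Then
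$$\partial_{kj}W^{(r)}_\varphi f=\frac2K\sin\varphi_{kj}\cos\varphi_{kj}\,\big(\bar f_j(z)-\bar f_j(y)\big).$$
The square of this expression is $4K^{-2}$ times the variance of $\bar f_j$ under $q_{kj}(\varphi_{kj})$. The average of these variances over $k$ is at most the variance under their mixture $W_j$. Thus
$$\sum_{k=1}^K(\partial_{kj}W^{(r)}_\varphi f)^2\le\frac4K\,W_j\bar f_j^2.$$
Sum over $j\le r$ and use (2.1). □

We need two standard facts on Gaussian vectors; see [3], Chapters 5 and 13.

(G1) If $(Y_t)$ and $(Y_t')$ are centered Gaussian vectors with $E(Y_s-Y_t)^2\le E(Y_s'-Y_t')^2$ for all $s,t$, then $E\max_tY_t\le E\max_tY_t'$.

(G2) If $Z$ is a standard normal vector and $h$ is $L$-Lipschitz, then $E\exp(\lambda(h(Z)-Eh(Z)))\le\exp(\lambda^2L^2/2)$ for all real $\lambda$.

THEOREM 2.1. *Let $n$ be even. For every array and every real $\lambda$,*
$$E\Delta\le2\pi^{3/2}\,\Gamma n^{-1/2},\tag{2.4}$$
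$$E\exp(\lambda(\Delta-E\Delta))\le\exp(8\pi\lambda^2/n).\tag{2.5}$$

PROOF. By Lemma 7.1, $W^{(r)}_\varphi f$ is the conditional expectation of $W_\varphi f$ given the angles with $j\le r$. The same holds at $\varphi+\pi$. By martingale convergence, these variables converge almost surely to $W_\varphi f$ and $W_{\varphi+\pi}f$ as $r\to\infty$. Since $\Delta\le1$, it suffices to treat a finite subclass of $\mathcal F$ with $W^{(r)}$ in place of $W$. We then let $r$ grow, and afterwards the subclass. We drop the superscript.

Let $\rho=(\rho_{kj})$ be independent fair signs, independent of $\varphi$. Periodicity gives $W_{\varphi+\pi\rho}=W_{\varphi+\pi}$, so
$$W_{\varphi+\pi}f-W_\varphi f=\pi\int_0^1\langle\rho,\nabla W_{\varphi+t\pi\rho}f\rangle\,dt.$$
For each $t$, the angles $\varphi+t\pi\rho$ are uniform modulo $2\pi$ and independent of $\rho$. Consequently,
$$E\Delta\le\pi E\max_f|\langle\rho,\nabla W_\varphi f\rangle|\le\pi(\pi/2)^{1/2}E\max_f|\langle Z,\nabla W_\varphi f\rangle|,$$
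where $Z$ is standard normal and independent of $\varphi$. The second step is Jensen's inequality applied to the representation $Z_{kj}=\rho_{kj}|Z_{kj}|$.

Condition on $\varphi$ and apply Lemma 2.1 to differences of members of $\mathcal F\cup(-\mathcal F)$. By (G1),
$$E\Big(\max_f|\langle Z,\nabla W_\varphi f\rangle|\;\Big|\;\varphi\Big)\le(8/n)^{1/2}E\Big(\max_f|G_{W_\varphi}(\bar f)|\;\Big|\;\varphi\Big)\le(8/n)^{1/2}\,\Gamma.$$
This proves (2.4).

By Lemma 2.1 and (2.1), each map $\varphi\mapsto W_\varphi f$ is Lipschitz with constant $(2/n)^{1/2}$. Hence $\Delta$ is Lipschitz with constant $(8/n)^{1/2}$. Write $\varphi_{kj}=2\pi\Phi(Z_{kj})$, with $\Phi$ the standard normal distribution function. This substitution has Lipschitz constant $(2\pi)^{1/2}$. Now (2.5) follows from (G2) with $L^2=16\pi/n$. □

Combining (2.2) and (2.3) for $\Psi(u)=u$ and $\Psi(u)=e^{\lambda u}$ with Theorem 2.1 and Markov's inequality, we obtain the following bounds.

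COROLLARY 2.1. *For even $n$, we have $V_n\le D_n\le D_n^w\le12\,\Gamma n^{-1/2}$. Moreover, for every product distribution and every $t>0$,*
$$\Pr(\|\hat P_n-P\|>D_n^w+t)\le\exp(-nt^2/(32\pi)).\tag{2.6}$$

**3. Efficiency.** We now show that no estimator does essentially better than (1.1). The measures $Q_\sigma$ and $W_\varphi$ are both of the form
$$R_\xi=\bigotimes_{j\in J}\frac1K\sum_{k=1}^Kq_{kj}(\xi_{kj}).$$
Here the $q_{kj}$ are Markov kernels, and the $\xi_{kj}$ are independent with a common law that is preserved by an involution $s\mapsto s^*$. For $Q_\sigma$ we have $K=n$ and $s^*=-s$. For $W_\varphi$ we have $K=n/2$ and $s^*=s+\pi$ modulo $2\pi$. Let $\xi^*$ be obtained by applying the involution to every entry.

LEMMA 3.1. *Let $T$ be an estimator based on $m\le K/2$ observations. Let $L$ be its error when $\xi$ is drawn at random and the observations are then drawn from $R_\xi$. On a suitable probability space,*
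$$\|R_\xi-R_{\xi^*}\|\le L_1+L_2+L_3+L_4,$$
*where each $L_i$ is distributed as $L$.*

PROOF. Carry out the following construction independently for each $j$ and independently of $\xi$. Draw $m$ independent uniform elements of $\{1,\dots,K\}$ and relabel their distinct values $1,2,\dots$ in order of first appearance. This gives numbers $c_{1j},\dots,c_{mj}$ in $\{1,\dots,m\}$. Let $\tau_j$ be an independent uniform permutation of $\{1,\dots,K\}$, and set
$$I_{ij}=\tau_j(c_{ij}),\qquad I'_{ij}=\tau_j(K+1-c_{ij}),\qquad A_j=\tau_j(\{1,\dots,m\}).$$
Given their pattern of ties, independent uniform variables take distinct values that are uniformly distributed. Hence the $I_{ij}$ are independent and uniform, and so are the $I'_{ij}$. We have $I_{ij}\in A_j$, and $I'_{ij}\notin A_j$ because $2m\le K$.

Put $\eta_{kj}=\xi_{kj}$ for $k\in A_j$ and $\eta_{kj}=\xi_{kj}^*$ otherwise. Conditionally on all $c_{ij}$ and $\tau_j$, each of $\xi$, $\eta$ and $\xi^*$ has the law of $\xi$. Each of them is therefore independent of the indices.

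Given all these variables, draw independent points $Y_{ij}$ from $q_{kj}(\eta_{kj})$ with $k=I_{ij}$, and $Y'_{ij}$ from $q_{kj}(\eta_{kj})$ with $k=I'_{ij}$. At the indices $I_{ij}$ the parameter $\eta$ agrees with $\xi$, and at the indices $I'_{ij}$ it agrees with $\xi^*$. Thus each of the pairs
$$(\xi,Y),\qquad(\eta,Y),\qquad(\eta,Y'),\qquad(\xi^*,Y')$$
consists of a random parameter and a sample of size $m$ from the corresponding product measure. The assertion follows from
$$\|R_\xi-R_{\xi^*}\|\le\|R_\xi-T(Y)\|+\|T(Y)-R_\eta\|+\|R_\eta-T(Y')\|+\|T(Y')-R_{\xi^*}\|.\qquad\square$$

Since $EL$ is at most the worst risk of $T$, we have the following result. Together with (2.2), it proves (1.3).

THEOREM 3.1. *We have $D_n\le4M_{\lfloor n/2\rfloor}$ for $n\ge2$, and $D_n^w\le4M_{\lfloor n/4\rfloor}$ for even $n\ge4$. In particular,*
$$M_{2n}\le V_{2n}\le4M_n.$$

**4. Uniform estimability.** The minimax risk $M_n$ does not increase with $n$. The inequalities $M_n\le V_n\le D_n\le4M_{\lfloor n/2\rfloor}$ therefore give the characterization asked for in [12].

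THEOREM 4.1. *For finite or infinite $J$, the following statements are equivalent.*

(i) *The class $\mathcal F$ is uniformly estimable.*

(ii) *$D_n\to0$.*

(iii) *$\inf_nD_n=0$.*

(iv) *The von Mises statistic (1.1) is uniformly consistent, that is, $V_n\to0$.*

EXAMPLE 4.1. Let $\mathcal X=\{0,1\}^{\mathbb N}$, and suppose that $\mathcal F$ contains the coordinate functions. Take $a_{ij}^+=1$ and $a_{ij}^-=0$. Almost surely, some column of $\sigma$ contains only plus signs. Hence $D_n=1$ for all $n$.

If instead $\mathcal F$ consists of tail events, then $Q_\sigma(F)$ and $Q_{-\sigma}(F)$ have the same mean, which is the probability of $F$ under a product measure. That probability is zero or one, so both variables equal it almost surely. Hence $D_n=0$.

The grid discrepancy also determines the sample complexity at every confidence level. Put
$$N(\varepsilon)=\min\{n:D_n\le\varepsilon\},$$
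with $\min\emptyset=\infty$. Call a family of events *nontrivial* if one of its members separates two points that differ in a single coordinate. A family that is not nontrivial consists of tail events, and one observation estimates it without error.

THEOREM 4.2. *Let $\mathcal F$ be a nontrivial family of events, and let $0<\varepsilon,\delta\le1/8$. Then*
$$\max\Big\{\frac{N(45\varepsilon)}4,\ \frac{\log(1/\delta)}{192\,\varepsilon^2}\Big\}\le m(\varepsilon,\delta)\le\max\Big\{4N(\varepsilon/8),\ \frac{404\log(1/\delta)}{\varepsilon^2}\Big\}.$$
*The upper bound is attained by (1.1) and holds for every class satisfying Assumption F.*

PROOF. Let $N=N(\varepsilon/8)$ be finite and let $n\ge4N$ be even. By Theorem 3.1,
$$D_n^w\le4M_N\le4D_N\le\varepsilon/2.$$
By (2.6), the error of $\hat P_n$ exceeds $\varepsilon$ with probability at most $\exp(-n\varepsilon^2/(128\pi))$. Since $128\pi<403$, the upper bound follows.

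For the lower bound, assume that $m=m(\varepsilon,\delta)$ is finite. Choose $F\in\mathcal F$ and two points that differ in one coordinate and are separated by $F$. The distributions on these two points with $P(F)=1/2\pm2\varepsilon$ are product measures. Their Kullback–Leibler divergence is
$$4\varepsilon\log\frac{1+4\varepsilon}{1-4\varepsilon}\le64\varepsilon^2.$$
The estimator yields a test between them with both error probabilities at most $\delta$. For two laws with divergence $\kappa$, the error probabilities of any test add up to at least $e^{-\kappa}/2$; see [21], Chapter 2. Thus
$$m\ge\frac{\log(1/(4\delta))}{64\varepsilon^2}\ge\frac{\log(1/\delta)}{192\varepsilon^2}\ge\frac{\log2}{64\varepsilon^2}.\tag{4.1}$$

Now take $n=4m$ and any array. Lemma 3.1 gives $\Pr(\Delta>4\varepsilon)\le4\delta\le1/2$. On the other hand, (2.5) with negative $\lambda$ gives
$$\Pr(\Delta\le E\Delta-t)\le\exp(-nt^2/(32\pi)),\qquad t>0.$$
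It follows that $E\Delta\le4\varepsilon+(8\pi\log2/m)^{1/2}$. By (4.1), the last term is at most $(512\pi)^{1/2}\varepsilon<41\varepsilon$. Hence
$$V_{4m}\le D_{4m}\le D^w_{4m}\le45\varepsilon,\tag{4.2}$$
and $N(45\varepsilon)\le4m$. □

**5. Estimation at the parametric rate.** The projected width depends only on the linear terms of the von Mises expansions. Nevertheless, it controls the full statistic at every sample size.

THEOREM 5.1. *For even $n$ and every product distribution, we have with probability at least $1-\delta$*
$$\|\hat P_n-P\|\le n^{-1/2}\big(12\,\Gamma+11(\log(1/\delta))^{1/2}\big).\tag{5.1}$$
*Conversely,*
$$\liminf_{n\to\infty}n^{1/2}V_n\ge\Gamma,\tag{5.2}$$
*and (1.4) holds. In particular, $M_n=O(n^{-1/2})$ if and only if $\Gamma$ is finite.*

PROOF. Inequality (5.1) and the upper bound in (1.4) follow from Corollary 2.1.

Fix $P$ and a finite subclass $\mathcal F'$. By Lemma 7.2 and the central limit theorem, the vector with entries $n^{1/2}(\hat P_nf-Pf)$, $f\in\mathcal F'$, converges in distribution to the vector with entries $G_P(\bar f)$. Fatou's lemma gives
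$$\liminf_nn^{1/2}V_n\ge E\max_{f\in\mathcal F'}|G_P(\bar f)|.$$
Taking suprema over $\mathcal F'$ and $P$ proves (5.2). The lower bound in (1.4) follows from $M_n\ge V_{2n}/4$. □

COROLLARY 5.1. *There are universal constants $c,C>0$ such that, for every nontrivial family of events and every $\delta\le1/8$,*
$$c\big(\Gamma^2+\log(1/\delta)\big)\le\liminf_{\varepsilon\to0}\varepsilon^2m(\varepsilon,\delta)\le\sup_{\varepsilon\le1/8}\varepsilon^2m(\varepsilon,\delta)\le C\big(\Gamma^2+\log(1/\delta)\big).$$

PROOF. The upper bound follows from (5.1). For the lower bound, we may assume that $m=m(\varepsilon,\delta)$ is finite for all $\varepsilon$. By (4.1), $m\to\infty$ as $\varepsilon\to0$. Then (4.2) and (5.2) give $\Gamma\le90\liminf\varepsilon m^{1/2}$. Combine this with (4.1). □

We can now say when a dependence on the width is necessary. Let $\mathcal F_d$ be a family of events on a product of $d$ spaces, for each $d$. By Theorem 4.2, the sample complexities have a bound free of $d$ if and only if $N(\varepsilon)$ is bounded in $d$ for every $\varepsilon$. By Corollary 5.1, they have a bound $C\varepsilon^{-2}\log(1/\delta)$ with $C$ free of $d$ if and only if $\Gamma$ is bounded in $d$.

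EXAMPLE 5.1. The quantity $\Gamma^2$ refines the linear VC dimension $g$. Let $P$ be uniform on $g$ shattered points of a line. For independent standard normal $Z_1,\dots,Z_g$ with average $\bar Z$,
$$\Gamma\ge g^{-1/2}E\sum_{i=1}^g(Z_i-\bar Z)_+=\Big(\frac{g-1}{2\pi}\Big)^{1/2}.$$
Corollary 5.1, the upper bound in (1.2) and the classical bound in [20] show that
$$\frac{g-1}{2\pi}\le\Gamma^2\le C\min\{d^2(g+1),\ \operatorname{VC}(\mathcal F)+1\}.$$
For $d=1$ we recover the VC dimension up to constants. For general $d$, inequality (5.1) also removes the factor $d^2$ from the confidence term in (1.2).

EXAMPLE 5.2. On a Boolean cube, write $\theta_j=P_j(\{1\})$ and
$$\chi_j(x)=\frac{x_j-\theta_j}{(\theta_j(1-\theta_j))^{1/2}},$$
with $\chi_j=0$ if $\theta_j$ is zero or one. Then $G_P(\bar f)=\sum_jZ_jP(f\chi_j)$. Thus $\Gamma$ is the largest Gaussian width of the vectors of first-order Fourier coefficients of $\mathcal F\cup(-\mathcal F)$.

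Let $\mathcal F$ consist of all subsets of a code $\mathcal C\subset\{0,1\}^d$. For such a subset $F$, the Gaussian variable above is $\sum_{x\in F}P(x)\langle Z,\chi(x)\rangle$. Therefore,
$$(2\pi)^{-1/2}s\le\Gamma\le(2/\pi)^{1/2}s,\qquad s=\sup_P\sum_{x\in\mathcal C}P(x)|\chi(x)|.$$

For the code of words of even weight, the uniform distribution gives $s\ge d^{1/2}/2$, and the Cauchy–Schwarz inequality gives $s\le d^{1/2}$. Hence $\Gamma^2$ is of order $d$.

Suppose instead that $\mathcal C$ has minimum distance at least three. Let $x^{(j)}$ be $x$ with its $j$th bit changed. Then $P(x)\chi_j(x)^2\le P(x^{(j)})$, and the words $x^{(j)}$ are distinct for distinct pairs $(x,j)$ with $x\in\mathcal C$. Thus
$$\Big(\sum_{x\in\mathcal C}P(x)|\chi(x)|\Big)^2\le\sum_{x\in\mathcal C}\sum_{j=1}^dP(x^{(j)})\le1,$$
and $\Gamma\le1$. Shortened Hamming codes provide such codes with at least $2^d/(2d)$ words. Both families have $g=1$ and VC dimension $|\mathcal C|$, but only the first has a sample complexity that grows with $d$.

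**6. Slow rates.** For finite width, (1.2) shows that every estimable family of events can be estimated at the parametric rate. This fails on the infinite cube. In this section we write $V_n(\mathcal G)$ to indicate the family.

We use one consequence of Lemma 7.2 repeatedly. For disjoint events $F_k$,
$$E\sup_k|(\hat P_n-P)(F_k)|\le\Big(\sum_kP(F_k)/n\Big)^{1/2}\le n^{-1/2}.\tag{6.1}$$

LEMMA 6.1. *For all integers $q\ge2$ and $n_0\ge1$, there is a family $\mathcal G$ of events on a finite Boolean cube such that $V_{n_0}(\mathcal G)\ge1/(4q)$ and*
$$V_n(\mathcal G)\le2/q+n^{-1/2}\qquad\text{for all }n.$$

PROOF. Take $\ell$ blocks of $b$ coordinates each, with $\ell$ and $b$ chosen below. Let $S_1,\dots,S_\ell$ be the block sums and $S$ their total. Put $r=2q^4$ and
$$U=\{|S_k-b/2|\ge r\text{ for all }k\},\qquad H_u=\{S\equiv u\bmod q\}.$$
Let $\mathcal G$ consist of the events $H_u\cap U\cap\{S_k>b/2\}$ with $0\le u<q$ and $k\le\ell$.

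We first prove the upper bound, for arbitrary $\ell$ and $b$. Fix $P$ and put $v=\sum_j\theta_j(1-\theta_j)$.

Suppose that $v\ge q^3$. For $0<h<q$,
$$|Ee^{2\pi ihS/q}|\le\exp(-2v\sin^2(\pi h/q))\le\exp(-8v/q^2)\le1/q.$$
Fourier inversion gives $P(H_u)\le2/q$. For $G\subset H_u$ we then have
$$|(\hat P_n-P)(G)|\le\max\{\hat P_n(H_u),P(H_u)\}\le2/q+|(\hat P_n-P)(H_u)|.$$
The bound follows from (6.1).

Suppose that $v<q^3$. Let $B$ be the set of points at Hamming distance less than $r$ from a fixed mode of $P$. The expected distance from the mode is at most $2v$, so $P(B^c)\le1/q$. Two points of $U\cap B$ differ in fewer than $2r$ coordinates. Their block sums therefore lie on the same side of $b/2$ in every block. Hence, for $G\in\mathcal G$, the set $G\cap B$ is empty or is one of the disjoint sets $H_u\cap U\cap B$. The part of $G$ outside $B$ contributes at most $\hat P_n(B^c)+P(B^c)$ to the error, and this has mean at most $2/q$. The bound again follows from (6.1).

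For the lower bound, let $P$ be uniform and $n=n_0$. The variables $\hat P_nS_k$ are independent, and $n\hat P_nS_k$ is binomial with parameters $nb$ and $1/2$. Call block $k$ *high* if $\hat P_nS_k\ge b/2+2b^{1/2}$. As $b\to\infty$, the probability of this tends to $p=1-\Phi(4n^{1/2})>0$.

Choose $\ell$ with $(1-p)^\ell<1/16$. Then choose $b$ so large that some block is high with probability at least $15/16$, and that $P(U^c)\le1/16$. Under $\hat P_n$ the variance of $S_k$ is at most $b/4$. Chebyshev's inequality therefore gives $\hat P_n(S_k>b/2)\ge15/16$ for a high block. Since $P(S_k>b/2)\le1/2$,
$$E\max_k(\hat P_n-P)(U\cap\{S_k>b/2\})\ge\Big(\frac{15}{16}\Big)^2-\frac1{16}-\frac12>\frac14.$$
Each event on the left is a disjoint union of $q$ members of $\mathcal G$. Thus $V_{n_0}(\mathcal G)\ge1/(4q)$. □

THEOREM 6.1. *For any positive integers $n_2,n_3,\dots$, there is a uniformly estimable countable family of cylinder events on $\{0,1\}^{\mathbb N}$ with*
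$$M_{n_q}\ge\frac1{16q},\qquad q\ge2.$$

PROOF. Let $\mathcal G_q$ be the family of Lemma 6.1 with $n_0=2n_q$. Place these families on disjoint sets of coordinates, leaving a further infinite sequence of coordinates free. Let $E_q$ be the event that the first one in this sequence occurs in position $q$. Put
$$\mathcal F=\{E_q\cap G:G\in\mathcal G_q,\ q\ge2\}.$$
Since $P$ and $\hat P_n$ are product measures,
$$(\hat P_n-P)(E_q\cap G)=\hat P_n(G)\,(\hat P_n-P)(E_q)+P(E_q)\,(\hat P_n-P)(G).$$
The events $E_q$ are disjoint. Apply (6.1) to the first term, and bound the supremum over $q$ of the second term by the sum over $q$. This gives
$$V_n(\mathcal F)\le n^{-1/2}+\sup_qV_n(\mathcal G_q).\tag{6.2}$$
Each $\mathcal G_q$ is finite, so $V_n(\mathcal G_q)\to0$ by Lemma 7.2. Together with the bound $2/q+n^{-1/2}$, this shows that (6.2) tends to zero.

Taking distributions with $P(E_q)=1$ shows that $V_n(\mathcal F)\ge V_n(\mathcal G_q)$. By Theorem 3.1, $M_{n_q}\ge V_{2n_q}(\mathcal G_q)/4\ge1/(16q)$. □

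For $n_q=q^4$ we obtain an estimable family with $\Gamma=\infty$. The criteria of Theorems 4.1 and 5.1 are therefore different. If we instead use in (6.2) the codes of distance three from Example 5.2, with increasing lengths, we obtain a family of cylinder events with infinite VC dimension and finite $\Gamma$.

The next result follows by a diagonal argument of the kind that Lechner and Ben-David [15] use for distribution learning.

COROLLARY 6.1. *It is impossible to assign a positive integer $k(\mathcal F)$ to each uniformly estimable countable family of events on $\{0,1\}^{\mathbb N}$ in such a way that $m(\varepsilon,\delta)\le h(k(\mathcal F),\varepsilon,\delta)$ for one finite function $h$.*

PROOF. Suppose that $k$ and $h$ exist. Put $\varepsilon_q=1/(40q)$ and apply Theorem 6.1 with $n_q\ge\max_{i\le q}h(i,\varepsilon_q,\varepsilon_q)$. For the resulting family and $q\ge k(\mathcal F)$, we get $M_{n_q}\le2\varepsilon_q<1/(16q)$, a contradiction. □

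**7. Technical details.** The first lemma states that conditional expectations of independent random measures can be taken factor by factor.

LEMMA 7.1. *Let $\mathcal B_j$, $j\in J$, be independent $\sigma$-fields, with sub-$\sigma$-fields $\mathcal C_j$. Let $\mu_j$ and $\nu_j$ be random probability measures on $\mathcal X_j$, measurable with respect to $\mathcal B_j$ and $\mathcal C_j$, respectively. Suppose that $E(\mu_j(B)\mid\mathcal C_j)=\nu_j(B)$ for all measurable $B$. Then, for bounded measurable $f$, the variable $(\bigotimes_j\mu_j)f$ is measurable, and*
$$E\Big(\Big(\bigotimes_j\mu_j\Big)f\;\Big|\;\mathcal C_j,\ j\in J\Big)=\Big(\bigotimes_j\nu_j\Big)f.$$

PROOF. If $f$ is the indicator of a rectangle involving finitely many coordinates, both sides factorize and the assertion follows from independence. The monotone class theorem extends it to all bounded measurable $f$. □

The second lemma is the von Mises expansion for a single function. It is classical for finite width; see [11, 14].

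LEMMA 7.2. *For bounded measurable $f$, we have $E(\hat P_nf-Pf)^2\le n^{-1}\operatorname{Var}_Pf$ and*
$$E\Big(\hat P_nf-Pf-\frac1n\sum_{i=1}^n\bar f(X_i)\Big)^2\le n^{-2}\operatorname{Var}_Pf.$$

PROOF. Use the orthogonal Hoeffding decomposition $f=\sum_Sf_S$ in $L_2(P)$, where $S$ runs through the finite subsets of $J$. The function $f_S$ depends only on the coordinates in $S$ and integrates to zero in each of them.

By Lemma 7.1 and Jensen's inequality, $f\mapsto\hat P_nf$ is a contraction between $L_2$-spaces, so it can be applied term by term. We have
$$\hat P_nf_S=n^{-|S|}\sum_{(i_j)\in\{1,\dots,n\}^S}f_S\big((X_{i_jj})_{j\in S}\big).$$
Consider two distinct summands, belonging to the same set $S$ or to different sets. One of them involves an entry $X_{ij}$ that the other does not, and integrating out this entry shows that they are orthogonal. Hence the variables $\hat P_nf_S$ are orthogonal, with second moments $n^{-|S|}Pf_S^2$.

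The empty set contributes $Pf$, and the singletons together contribute $n^{-1}\sum_i\bar f(X_i)$. Summing over $|S|\ge1$ and over $|S|\ge2$ gives the two bounds. □
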